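# A power series proof of Sabbah's theorem on integrable deformations of degenerate irregular singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabbah proved that a meromorphic connection marked with the formal model $\bigoplus_i\mathcal E^{-t_i/z}\otimes\mathcal R_i$ has a unique integrable deformation in $t$, even from a point where some of the $t_i$ coincide. We prove the full theorem by elementary means. Uniqueness follows from a linear ordinary differential equation in $t$. The deformation is given by an explicit recursion, whose convergence is checked by induction. The proof uses no Stokes data, sectorial asymptotics, Riemann–Hilbert problems or blow-ups.

## 1. Introduction

### 1.1. The theorem

Let $T=\mathbb C^n$, with coordinates $t_1,\dots,t_n$. Let $\mathcal K$ be the sheaf on $T$ of germs along $T\times\{0\}$ of meromorphic functions of $(t,z)$ with poles only on $z=0$. Laurent expansion embeds it in $\widehat{\mathcal K}=\mathcal O_T((z))$. We call a formal series *convergent* if it lies in $\mathcal K$.

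A *meromorphic flat bundle* over an open set $U\subset T$ is a locally free $\mathcal K|_U$-module $\mathcal M$ of finite rank with a flat connection in all the variables $(t,z)$. Equivalently, it is the germ along $U\times\{0\}$ of such a bundle on a neighbourhood. Put $\widehat{\mathcal M}=\widehat{\mathcal K}\otimes\mathcal M$.

Fix meromorphic flat bundles $\mathcal R_1,\dots,\mathcal R_n$ over $T$ with regular singularities, of arbitrary ranks, and set
$$\mathcal N=\bigoplus_{i=1}^n\bigl(\mathcal R_i,\ \nabla-d(t_i/z)\bigr).$$
A *marked bundle* over $U$ is a meromorphic flat bundle $\mathcal M$ with a horizontal isomorphism $\iota:\widehat{\mathcal M}\to\widehat{\mathcal N}|_U$. Let $\mathcal H(U)$ be the set of isomorphism classes of marked bundles. There is at most one isomorphism between two marked bundles, so $\mathcal H$ is a sheaf.

For $a\in T$, let $H(a)$ be the analogous set in the single variable $z$, with model $\mathcal N|_{t=a}$. Setting $t=a$ gives a restriction map $\mathcal H(U)\to H(a)$ for $a\in U$.

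Stratify $T$ according to which coordinates coincide, and let $S(t)$ be the stratum of $t$. A stratum $S_o$ corresponds to a partition of $\{1,\dots,n\}$. Choose one index in each part, and let $r(i)$ be the index chosen in the part containing $i$. Define a projection $p:T\to\overline{S_o}$ by $p(t)_i=t_{r(i)}$.

Following [S1, §3.3], an open set $U$ is *star shaped* with respect to $U\cap S_o$ if, for every $t\in U$, it contains the Euclidean ball of $\overline{S(t)}\cap p^{-1}(p(t))$ centred at $p(t)$ and containing $t$. We shall only use that $U$ contains the segment $[p(t),t]$.

**Theorem A** (Sabbah [S1, §1]). *Let $S_o$ be a stratum and $U\subset T$ an open set such that*

* *(a) $U\cap S_o$ is simply connected;*
* *(b) $U$ is star shaped with respect to $U\cap S_o$;*
* *(c) $U\cap\overline S=\emptyset$ for every stratum $S$ with $\overline S\cap S_o=\emptyset$.*

*Then the restriction $\mathcal H(U)\to H(t_o)$ is bijective for every $t_o\in U\cap S_o$.*

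### 1.2. Previous proofs

For the open stratum, the theorem is due to Jimbo–Miwa–Ueno [JMU] and Malgrange [M], and is proved with Stokes data. Cotti, Dubrovin and Guzzetti [CDG] analysed Stokes data near points where the $t_i$ coalesce.

Sabbah's proof is the only one of the full statement that I know. It makes the model good by two blow-ups, and then studies Stokes torsors along a normal crossing divisor. It relies on Majima's asymptotic existence theorem, the Malgrange–Sibuya theorem in several variables, Mochizuki's results on Stokes-filtered local systems, and an extension theorem of Malgrange.

Parts of the theorem have other proofs.

* Teyssier [T] proves local injectivity for arbitrary divisors and models. He uses the Kedlaya–Mochizuki resolution of turning points and moduli of Stokes torsors.
* Cotti [C] gives the simplest existence proof I know. It covers the local form of Sabbah's application to Birkhoff normal forms [S1, Th. 4.9], where the $\mathcal R_i$ have rank one. It starts from the Stokes matrices and solves two Riemann–Hilbert boundary value problems, using the $L^p$ theory of Cauchy integrals and an analytic Fredholm alternative.

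The Laplace transform arguments of [G] and [S2] concern a different statement, namely the vanishing of certain Stokes entries for a given deformation.

### 1.3. What is new

The new contribution is a proof of all of Theorem A by power series alone. It does not assume the Jimbo–Miwa–Ueno–Malgrange case, which it reproves. Its only input beyond textbook analysis and covering spaces is the classical normal form of a regular singularity, used in §1.4 to write the model as a matrix.

The proof gives an explicit local statement. Put $\|t\|=\max_i|t_i|$ and
$$\delta(a)=\min\{|a_i-a_j|:a_i\ne a_j\},\qquad \Pi(a)=\{t:\|t-a\|<\delta(a)/2\},$$
with $\delta(a)=\infty$ if all the $a_i$ are equal.

**Theorem B.** *For every $a\in T$, the restriction $\mathcal H(\Pi(a))\to H(a)$ is bijective.*

The constant $1/2$ is optimal (Remark 1). We prove injectivity in §2 and Theorem B in §§3–4. Theorem A follows in §5 by analytic continuation.

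The recursion that builds the deformation divides only by positive integers, never by $t_i-t_j$. This is why coalescence causes no difficulty.

The ingredients have precedents. The Gevrey growth of formal solutions, proved again in §3, is classical. Equation (5) below is the radial part of the usual dressing equations [ZS, JMU]. Dressing by divergent Gevrey series was developed for soliton equations by Haak, Schmidt and Schrader [HSS] and by Domrin [Do]. The $t$-equations are used in [CDG, Prop. 19.3] to show that the formal solution of a *given* deformation is holomorphic at coalescence points. Here they are used to construct the deformation.

### 1.4. Matrix form

By Deligne's theorem [De, Ch. II], restriction to the complement of the polar divisor is an equivalence from regular meromorphic flat bundles to local systems. The complement of $T\times\{0\}$ in a tubular neighbourhood has fundamental group $\mathbb Z$. Hence $\mathcal R_i\simeq(\mathcal K^{r_i},d-A_i\,dz/z)$ for a constant matrix $A_i$.

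Let $r=\sum r_i$ and $A=\bigoplus A_i$. Let $E_i$ be the projector onto the $i$-th block, and put $\Lambda(t)=\sum t_iE_i$. Then
$$\mathcal N=(\mathcal K^r,d-\Omega^0),\qquad \Omega^0=d\bigl(\Lambda(t)/z\bigr)+A\,\frac{dz}z .$$
In a local frame, a marked bundle is given by the matrix $G\in GL_r(\widehat{\mathcal K})$ of $\iota^{-1}$. The only condition on $G$ is that the connection matrix
$$G[\Omega^0]=dG\,G^{-1}+G\,\Omega^0G^{-1}$$
be convergent. A change of frame replaces $G$ by $PG$ with $P\in GL_r(\mathcal K)$. The same description holds for $H(a)$, with matrices $g\in GL_r(\mathbb C((z)))$. Restriction is the map $G\mapsto G(a,\cdot)$.

We write $\partial_j=\partial/\partial t_j$. When a point $a$ is fixed, we put
$$\tau=t-a,\qquad \theta=\sum_j\tau_j\partial_j .$$
For a matrix $X$, let $|X|$ be the sum of the absolute values of its entries. This norm is submultiplicative.

## 2. Uniqueness

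**Lemma 1.** *Let $V\subset T$ be open and convex, and let $D$ be a disc centred at $0$. Let the matrices $C_j$ and the vectors $b_j$ be meromorphic on $V\times D$, with poles only on $z=0$. Suppose that $v\in\mathcal O(V)((z))^q$ satisfies*
$$\partial_jv=C_jv+b_j\qquad(1\le j\le n).$$
*If $v(a,\cdot)$ converges for one point $a\in V$, then $v$ is convergent on $V$.*

*Proof.* Shrink $D$ so that $v(a,\cdot)$ converges on $D^*=D\setminus\{0\}$. For $(t,z)\in V\times D^*$, solve on $0\le s\le1$ the linear equation
$$\frac{dw}{ds}=\sum_j\tau_j\bigl(C_j(a+s\tau,z)\,w+b_j(a+s\tau,z)\bigr),\qquad w(0)=v(a,z).$$
Put $u(t,z)=w(1)$. Then $u$ is holomorphic on $V\times D^*$, and $w(s)=u(a+s\tau,z)$. Hence
$$\theta u=Cu+b,\qquad\text{where } C=\sum\tau_jC_j,\quad b=\sum\tau_jb_j.$$
Since $C$ vanishes at $\tau=0$, the Taylor coefficients $u_\alpha(z)$ of $u$ in $\tau$ are determined by
$$u_0=v(a,\cdot),\qquad |\alpha|\,u_\alpha=b_\alpha+\sum_{\beta\le\alpha,\ \beta\neq\alpha}C_{\alpha-\beta}\,u_\beta .$$
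The Taylor coefficients $v_\alpha\in\mathbb C((z))^q$ of $v$ satisfy the same recursion. By induction, $u_\alpha$ is meromorphic at $z=0$ with Laurent series $v_\alpha$.

Thus, for each $k\in\mathbb Z$, the coefficients of $z^k$ in $u$ and in $v$ are holomorphic functions on $V$ with the same Taylor series at $a$. They are therefore equal, and $v$ is the Laurent expansion of $u$. ∎

**Proposition 2.** *If $U$ is connected and $a\in U$, then $\mathcal H(U)\to H(a)$ is injective.*

*Proof.* Let $(\mathcal M,\iota)$ and $(\mathcal M',\iota')$ have isomorphic restrictions at $a$, and put $\varphi=\iota'^{-1}\iota$. The hypothesis says that $\varphi(a,\cdot)$ converges.

In local frames, $\varphi$ satisfies $\partial_j\varphi=\Omega_j'\varphi-\varphi\,\Omega_j$, where $\Omega_j,\Omega'_j$ are the convergent $dt_j$-components of the two connection matrices. By Lemma 1, each point of $U$ has a neighbourhood $V$ such that either $\varphi$ is convergent on $V$, or $\varphi(t,\cdot)$ diverges for every $t\in V$. Since $U$ is connected, $\varphi$ is convergent on $U$. The same argument applies to $\varphi^{-1}$, so $\varphi$ is an isomorphism of marked bundles. ∎

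## 3. A bound for the initial datum

**Lemma 3.** *Let $0<\rho<\delta(a)$ and $\varepsilon>0$. Every class in $H(a)$ has a representative $g=1+\sum_{k\ge1}g_kz^k$ with*
$$|g_k|\le\varepsilon\,(k-1)!\,\rho^{-k}\qquad(k\ge1).\tag{1}$$

*Proof.* Write $\Lambda=\Lambda(a)$ and $\delta=\delta(a)$, with $1/\infty=0$. Multiply any representative on the left by a sufficiently long truncation of its inverse. This gives a representative $g=1+O(z^2)$. Write its connection matrix as $B(z)\,dz/z^2$. Then
$$z^2\partial_zg=Bg-g\,(zA-\Lambda),\qquad B=zA-\Lambda+\sum_{j\ge2}B_jz^j,\tag{2}$$
and $B$ converges. The coefficient of $z^{k+1}$ in (2) reads
$$[\Lambda,g_{k+1}]+kg_k-[A,g_k]=Q_k,\qquad Q_k:=\sum_{l<k}B_{k+1-l}\,g_l.\tag{3}$$

Split each matrix as $X=X^{=}+X^{\ne}$, where $X^{=}$ consists of the blocks $(i,j)$ with $a_i=a_j$. Both $\operatorname{ad}A$ and $\operatorname{ad}\Lambda$ preserve this splitting, and $[\Lambda,X^{=}]=0$. The $\ne$ part of (3) gives
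$$|g_{k+1}^{\ne}|\le\delta^{-1}\bigl((k+2|A|)\,|g_k|+|Q_k|\bigr).$$
The $=$ part of (3), with $k+1$ in place of $k$, gives $|g_{k+1}^{=}|\le|Q_{k+1}|$ for $k\ge2|A|$. The $B_j$ grow at most geometrically. So there is a constant $c$ such that, for $k\geq 2|A|$,
$$|g_{k+1}|\le\frac k\delta\,|g_k|+c\sum_{l\le k}c^{\,k-l}|g_l|.\tag{4}$$

Choose $\rho<\rho'<\delta$ and put $y_k=|g_k|\rho'^k/k!$. From (4) and $l!/k!\le1/(k-l)!$ we get
$$y_{k+1}\le\Bigl(\frac{\rho'}\delta+\frac{c\rho'e^{c\rho'}}{k+1}\Bigr)\max_{l\le k}y_l .$$
The factor in parentheses is less than $1$ for large $k$, so $(y_k)$ is bounded. Hence $\nu(g)<\infty$, where
$$\nu(f)=|f_0|+\sum_{k\ge1}\frac{|f_k|\,\rho^k}{(k-1)!}.$$
The transpose of $g^{-1}$ satisfies (2) with $(\Lambda,A,B)$ replaced by $(-\Lambda,-A^{\mathsf T},-B^{\mathsf T})$. Therefore $\nu(g^{-1})<\infty$ as well.

The norm $\nu$ is submultiplicative, because $(k+l-1)!\ge(k-1)!\,(l-1)!$ for $k,l\geq1$. If $P$ is a Taylor polynomial of $g^{-1}$ of high enough degree, then
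$$\nu(Pg-1)\le\nu(P-g^{-1})\,\nu(g)\le\varepsilon .$$
So the representative $Pg$ satisfies (1). ∎

## 4. The deformation

**Lemma 4.** *Let $g=1+O(z)$ represent a class in $H(a)$ and satisfy (1) for some $\rho,\varepsilon>0$. Let $V=\{t:\|t-a\|<\rho/(2+2\varepsilon)\}$. Then there is a series $G=1+\sum_{k\ge1}G_k(t)z^k$, with coefficients holomorphic on $V$, such that $G(a,\cdot)=g$ and $G[\Omega^0]$ is convergent on $V$.*

*Proof.* **Step 1: construction of $G$.** Put $L=\Lambda(\tau)$. We solve
$$\theta G+z^{-1}GL=CG,\qquad C:=z^{-1}L+[G_1,L],\qquad G(a,\cdot)=g.\tag{5}$$
The terms in $z^{-1}$ and $z^0$ agree automatically. The other terms say that
$$\theta G_k=[L,G_{k+1}]+[G_1,L]\,G_k\qquad(k\ge1).$$
Write $G_k=\sum_{m\geq0}G_{k,m}$, with $G_{k,m}$ a homogeneous polynomial of degree $m$ in $\tau$. Then (5) becomes the recursion
$$G_{k,0}=g_k,\qquad (m+1)\,G_{k,m+1}=[L,G_{k+1,m}]+\sum_{l=0}^m[G_{1,m-l},L]\,G_{k,l},\tag{6}$$
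which defines all the $G_{k,m}$. We claim that
$$|G_{k,m}|\le\varepsilon\,\rho^{-k}\,\frac{(k+m-1)!}{m!}\,x^m,\qquad x:=\frac{2(1+\varepsilon)\|\tau\|}\rho .\tag{7}$$
For $m=0$ this is (1). Assume it for all $k$ and all degrees up to $m$. In particular, $|G_{1,m-l}|\le\varepsilon\rho^{-1}x^{m-l}$. Since $|[L,X]|\le2\|\tau\|\,|X|$, the recursion gives
$$(m+1)\,|G_{k,m+1}|\le\frac{2\|\tau\|}\rho\,\varepsilon\rho^{-k}x^m\left(\frac{(k+m)!}{m!}+\varepsilon\sum_{l=0}^m\frac{(k+l-1)!}{l!}\right).$$
The last sum has $m+1\le k+m$ terms, each at most $(k+m-1)!/m!$. So the expression in parentheses is at most $(1+\varepsilon)(k+m)!/m!$. This proves (7) in degree $m+1$.

On $V$ we have $x<1$. Hence each series $\sum_mG_{k,m}$ converges locally uniformly on $V$, and $G$ solves (5).

Write $\Omega=G[\Omega^0]=\Omega_z\,dz+\sum_j\Omega_j\,dt_j$. Its entries lie in $\mathcal O(V)((z))$. As a gauge transform of $\Omega^0$, it is flat:
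$$\partial_i\Omega_j-\partial_j\Omega_i=[\Omega_i,\Omega_j],\qquad \partial_j\Omega_z-\partial_z\Omega_j=[\Omega_j,\Omega_z].\tag{8}$$

**Step 2: the $\Omega_j$ converge.** By definition,
$$\Omega_j=(\partial_jG+z^{-1}GE_j)\,G^{-1}=z^{-1}E_j+[G_1,E_j]+\sum_{k\ge1}Y_kz^k$$
for some $Y_k$ holomorphic on $V$. Equation (5) says that $\sum_i\tau_i\Omega_i=C$. Multiply the first identity in (8) by $\tau_i$ and sum over $i$:
$$(\theta+1)\,\Omega_j=\partial_jC+[C,\Omega_j].$$
Since $C$ contains only the powers $z^{-1}$ and $z^0$, this gives
$$(\theta+1)\,Y_k=[L,Y_{k+1}]+\bigl[[G_1,L],Y_k\bigr]\qquad(k\ge1).$$
Suppose that the $Y_k$ are not all zero, and choose one whose order of vanishing $m$ at $\tau=0$ is least. The left side then has order exactly $m$. The right side has order greater than $m$, because $L$ vanishes at $\tau=0$. This is a contradiction, so
$$\Omega_j=z^{-1}E_j+[G_1,E_j].\tag{9}$$

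**Step 3: $\Omega_z$ converges.** By (9), the second identity in (8) is a system for $v=\Omega_z$ of the kind treated in Lemma 1. The series $\Omega_z(a,\cdot)$ converges, because it is the connection matrix of $g$. So $\Omega_z$ is convergent on $V$. ∎

**Proof of Theorem B.** Injectivity is Proposition 2. For surjectivity, apply Lemmas 3 and 4 with $\rho\to\delta(a)$ and $\varepsilon\to0$. A class in $H(a)$ then extends to every polydisc centred at $a$ of radius less than $\delta(a)/2$. These extensions are compatible by Proposition 2, so they glue to an element of $\mathcal H(\Pi(a))$. ∎

## 5. Proof of Theorem A

What remains is the usual monodromy argument. Let $\pi:\widetilde H\to T$ be the space of germs of $\mathcal H$. The map $\pi$ is a local homeomorphism, and its continuous sections are the sections of $\mathcal H$. By Proposition 2 and Theorem B, restriction identifies the fibre over $a$ with $H(a)$. Proposition 2 also shows that $\widetilde H$ is Hausdorff. Hence a path in $T$ has at most one lift with a given initial point.

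**The map $\pi$ is a covering over each stratum $S$.** Let $a\in S$ and $W=\{t:\|t-a\|<\delta(a)/6\}$. For $b\in W\cap S$, the same coordinates coincide at $b$ as at $a$. So $\delta(b)\ge\frac23\delta(a)$, and therefore $W\subset\Pi(b)$. By Theorem B and Proposition 2, every germ at $b$ extends uniquely to $W$. Thus $\pi^{-1}(W\cap S)\simeq(W\cap S)\times\mathcal H(W)$, with $\mathcal H(W)$ discrete.

**The segments.** For $t\in U$, put
$$\gamma_t(s)=p(t)+s\,(t-p(t)),\qquad 0\le s\le1.$$
This path lies in $U$ by (b). If $i$ and $j$ are in different parts of the partition of $S_o$, then $\{t_i=t_j\}$ is the closure of a stratum and misses $S_o$. By (c), it misses $U$. If $i$ and $j$ are in the same part, then $\gamma_t(s)_i-\gamma_t(s)_j=s\,(t_i-t_j)$. It follows that
$$\gamma_t(0)\in U\cap S_o,\qquad \gamma_t(s)\in S(t)\quad\text{for }0<s\le1.\tag{10}$$
In particular $U$ is connected, so injectivity in Theorem A follows from Proposition 2.

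**Surjectivity.** Take a class in $H(t_o)$. By (a) and the covering property, it extends to a continuous section $\sigma_0$ of $\pi$ over $U\cap S_o$.

Each $\gamma_t$ has a lift starting at $\sigma_0(p(t))$. Indeed, it lifts for small $s$ because $\pi$ is a local homeomorphism, and by (10) the rest of the path lies in one stratum, over which $\pi$ is a covering. Let $\sigma(t)$ be the endpoint of this lift. Since $\gamma_{t_o}$ is constant, $\sigma(t_o)$ is the given class.

It remains to check that $\sigma$ is continuous at each $t\in U$. By compactness, there are $0=s_0<\dots<s_N=1$ and sections $\sigma_k\in\mathcal H(W_k)$ on open sets $W_k$, for $1\le k\le N$, such that
$$\gamma_t([s_{k-1},s_k])\subset W_k,\qquad \sigma_{k-1}\text{ and }\sigma_k\text{ have the same germ at }\gamma_t(s_{k-1}).$$
Two continuous sections of a local homeomorphism agree on an open subset of their common domain. So these finitely many conditions also hold for all $t'\in U$ near $t$. The same chain of sections then lifts $\gamma_{t'}$, which shows that $\sigma=\sigma_N$ near $t$.

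Hence $\sigma\in\mathcal H(U)$, and Theorem A is proved. ∎

## 6. Two remarks

**Remark 1 (the radius is optimal).** Take $n=2$, $r_1=r_2=1$, $A=0$ and $a=(1,0)$. The matrix
$$g=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad f=\sum_{k\ge1}(k-1)!\,(-z)^k,$$
has a convergent connection matrix, since $z^2\partial_zf+f=-z$. As $f$ diverges, $g$ defines a class in $H(a)$ different from that of the model.

A polydisc centred at $a$ of radius greater than $1/2$ contains a point $b$ with $b_1=b_2$. There $\delta(b)=\infty$, so (4) forces geometric growth of the coefficients, and $H(b)$ is a single point. By Proposition 2, the model is the only marked bundle on that polydisc. So the class of $g$ does not extend to it.

**Remark 2 (Birkhoff normal forms).** Suppose that $g=1+O(z)$ has connection matrix $(-\Lambda(a)/z+A')\,dz/z$ with $A'$ constant. The hypotheses of [S1, Th. 4.9] serve to produce such a $g$, by the standard formal reduction.

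This $g$ differs from the series in (2) by a convergent left factor $1+O(z)$, so $\nu(g)<\infty$. Lemma 4 therefore applies to $g$ itself, with $\varepsilon=\nu(g)$. For $k\ge0$, the coefficient $Z_k$ of $z^k$ in $\Omega_z$ vanishes at $\tau=0$, and (8) gives
$$\theta Z_k=[L,Z_{k+1}]+\bigl[[G_1,L],Z_k\bigr].$$
As in Step 2, all these $Z_k$ vanish. Hence, near $a$,
$$\Omega=d\bigl(\Lambda(t)/z\bigr)+\bigl(A+[\Lambda(t),G_1(t)]\bigr)\frac{dz}z+[G_1(t),d\Lambda(t)].$$
Up to sign conventions, this is the local deformation of [S1, Th. 4.9] and [C]. The recursion (6) computes its Taylor series.
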